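\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
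\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Nevanlinna's Problem on Zeros, Ones and Poles:\\ Asymptotic Solution and Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevanlinna asked which triples of sequences are the zeros, ones and poles of a meromorphic function. We solve the asymptotic form of this problem, for any finite number of values. For functions of finite order, as well as for rational functions of large degree, the only constraint is that the largest of the associated potentials be attained twice at every point. This is the converse of the necessary condition used by Eremenko and Sodin. We also obtain a large deviation principle, with an explicit rate function, for the joint distribution of several fibres of a Gaussian rational function. The proofs rest on a formula for the volume of certain convex sets of pairs of polynomials.
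\end{abstract}

\section{Introduction and statement of the results}

Fix $q\geq 3$ distinct points $a_1,\ldots,a_q$ of the Riemann sphere $\s=\C\cup\{\infty\}$, and define linear forms on $\C^2$ by
\[
\ell_j(P,Q)=P-a_jQ\quad\text{if }a_j\neq\infty,\qquad \ell_j(P,Q)=Q\quad\text{if }a_j=\infty .
\]
If $F=(P,Q)$ is a pair of entire functions without common zeros, the zeros of $\ell_jF$ are the $a_j$-points of $f=P/Q$. By the theorem of Weierstrass, the preimages of two values may be any two disjoint discrete sets. In 1966, Nevanlinna \cite{Ne} asked what happens for three values.

The work of Rubel and Yang \cite{RY}, Ozawa \cite{Oz} and Winkler \cite{Wi} shows that the exact question is very unstable. For instance, given two infinite sequences, among the three pairs obtained by deleting zero, one or two initial terms of the first, at least one is not the pair of zeros and ones of an entire function. An exact criterion is described in \cite{Er21} as probably hopeless, and the problem has been studied in modified forms, such as with $a_j$-points confined to rays \cite{BEH}. In a related direction, Drasin \cite{Dr} and, for finite order, Eremenko \cite{Er86} constructed functions with prescribed deficiencies. This prescribes how many $a_j$-points there are, but not where they lie.

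Here we determine all the possible asymptotic distributions of the $a_j$-points. Any two of the forms $\ell_j$ are independent, so that
\begin{equation}\label{ultra}
|\ell_k|\leq C\max(|\ell_i|,|\ell_j|),\qquad i\neq j .
\end{equation}
For a tuple $u=(u_1,\ldots,u_q)$ of numbers or functions with values in $[-\infty,\infty)$, we write $u_0=\max_k u_k$, and we call $u$ \emph{compatible} if
\begin{equation}\label{comp}
\max(u_i,u_j)=u_0\qquad\text{for all } 1\leq i<j\leq q.
\end{equation}
By \eqref{ultra}, scaling limits of $(\log|\ell_jF|)_j$ are compatible tuples of subharmonic functions. This is the basis of the potential theoretic approach to value distribution of Eremenko and Sodin \cite{ES}, who derived the Second Main Theorem from \eqref{comp}; see also \cite{So,Er02}. In the converse direction, Azarin \cite{Az} and Yulmukhametov \cite{Yu} approximated a single subharmonic function by the logarithm of the modulus of an entire function. This allows one to prescribe two of the $u_j$'s. It gives no control on a third one, which can be smaller than $u_0$ only through exponentially precise cancellations between the first two functions. To our knowledge, no general converse was known for $q\geq3$.

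Let $\rho>0$ and let $\lambda$ be the Lebesgue measure. We write $u\sim v$ if
\[
\int_{|z|<r}|u-v|\,d\lambda=o(r^{\rho+2}),\qquad r\to\infty .
\]

\begin{theorem}\label{thA}
Let $u_1,\ldots,u_q\not\equiv-\infty$ be subharmonic on $\C$, with $u_j(z)\leq C(1+|z|^\rho)$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] There are entire functions $P,Q$ without common zeros such that $\log|\ell_j(P,Q)|\sim u_j$ for every $j$.
\item[{\rm (b)}] $\max(u_i,u_j)\sim u_0$ for all $1\leq i<j\leq q$.
\end{itemize}
\end{theorem}

Say that two sequences $\Lambda,\Lambda'$ in $\C$ have \emph{the same asymptotic distribution} if
\[
\sum_{z\in\Lambda}\varphi(z/r)-\sum_{z\in\Lambda'}\varphi(z/r)=o(r^\rho)
\]
for every continuous $\varphi$ with compact support. When $\rho$ is not an integer, the zeros determine the potentials up to $\sim$, and we obtain a criterion in terms of the sequences alone. Below, $T(r,f)$ is the Nevanlinna characteristic.

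\begin{corollary}\label{cor}
Assume that $\rho$ is not an integer. Let $\Lambda_1,\ldots,\Lambda_q$ be sequences having $O(r^\rho)$ terms in $\{|z|\leq r\}$, and let $\Pi_j$ be the canonical product of genus $\lfloor\rho\rfloor$ with zeros $\Lambda_j$. There is a meromorphic function $f$ with $T(r,f)=O(r^\rho)$, whose $a_j$-points have the same asymptotic distribution as $\Lambda_j$ for every $j$, if and only if the functions $u_j=\log|\Pi_j|$ satisfy Theorem \ref{thA} {\rm (b)}.
\end{corollary}

Theorem \ref{thA} will be deduced from its counterpart for rational functions. Let $\M_1(\s)$ be the space of probability measures on $\s$ with the weak topology, let $\omega$ be the uniform one, and set
\[
U^\mu(z)=\int\log[z,z']\,d\mu(z'),\qquad [z,z']=\frac{|z-z'|}{\sqrt{1+|z|^2}\sqrt{1+|z'|^2}} .
\]
To a rational function $f$ of degree $d$ we attach, counting multiplicities, the empirical measures of its fibres,
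\[
\boldsymbol\mu^f=\Big(\frac1d\sum_{f(z)=a_j}\delta_z\Big)_{1\leq j\leq q}\in\M_1(\s)^q .
\]

\begin{theorem}\label{thB}
A tuple $(\mu_1,\ldots,\mu_q)\in\M_1(\s)^q$ is the limit of $\boldsymbol\mu^{f_d}$ for some rational functions $f_d$ of degree $d\to\infty$ if and only if one of the following holds.
\begin{itemize}
\item[{\rm (a)}] There are $c_1,\ldots,c_q\in\R$ such that $(U^{\mu_j}+c_j)_j$ is compatible.
\item[{\rm (b)}] At least $q-1$ of the measures $\mu_j$ coincide.
\end{itemize}
\end{theorem}

Case (b) is case (a) with one of the constants equal to $-\infty$.

We can moreover compute how likely each of these configurations is. Let $\U=\{U^\mu+c:\ \mu\in\M_1(\s),\ c\in\R\}$, and let $\Pol_d$ be the space of polynomials of degree at most $d$. Equip $\Pol_d$ with Hermitian norms such that, for some continuous $\psi\in\U$ and uniformly in $P$,
\begin{equation}\label{BM}
\|P\|_{(d)}=e^{o(d)}\sup_{z\in\C}\frac{|P(z)|\,e^{-d\psi(z)}}{(1+|z|^2)^{d/2}} .
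\end{equation}
Let $\p_d$ be the law of $f=P/Q$, where $P,Q$ are independent standard complex Gaussian vectors of $\Pol_d$. The elliptic, or Kostlan, ensemble corresponds to $\psi=0$, and the Kac ensemble to $\psi=\log^+|z|-\frac12\log(1+|z|^2)$. For $u=U^\mu+c\in\U$, put
\begin{equation}\label{J}
J(u)=-\int u\,d\omega-\int u\,d\mu=\frac12-\iint\log[z,z']\,d\mu(z)d\mu(z')-2c .
\end{equation}
For a compatible $u\in\U^q$, put
\begin{equation}\label{energy}
\E(u)=\sum_{j=1}^qJ(u_j)-(q-2)J(u_0),
\end{equation}
with $\E(u)=+\infty$ if one of the $J(u_j)$'s is infinite. Finally, with $\inf\emptyset=+\infty$, let
\[
I(\boldsymbol\mu)=\inf\Big\{\E(u)-2J(\psi):\ u=(U^{\mu_j}+c_j)_j\text{ compatible},\ c\in\R^q,\ u_0\leq\psi\Big\}.
\]

\begin{theorem}\label{thC}
Assume \eqref{BM}. Then:
\begin{itemize}
\item[{\rm (a)}] $I$ has compact level sets in $\M_1(\s)^q$.
\item[{\rm (b)}] If $\mathcal F\subset\M_1(\s)^q$ is closed, then
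$\displaystyle\limsup_{d\to\infty}\frac1{d^2}\log\p_d\big(\boldsymbol\mu^f\in\mathcal F\big)\leq-\inf_{\mathcal F}I$.
\item[{\rm (c)}] If $\mathcal O\subset\M_1(\s)^q$ is open, then
$\displaystyle\liminf_{d\to\infty}\frac1{d^2}\log\p_d\big(\boldsymbol\mu^f\in\mathcal O\big)\geq-\inf_{\mathcal O}I$.
\end{itemize}
\end{theorem}

The large deviation principle (LDP) for one fibre is due to Zeitouni and Zelditch \cite{ZZ}, see also \cite{Bu}. Their proof starts from the joint density of the zeros. There is no such density for $q\geq3$ fibres, since the $qd$ points depend on only $2d+1$ parameters.

\begin{example}\textbf{(Angular densities)}
Assume in Corollary \ref{cor} that each $\Lambda_j$ has an angular density. Then $\log|\Pi_j(re^{i\vartheta})|\sim r^\rho h_j(\vartheta)$, where the indicator $h_j$ is an explicit transform of that density \cite[Chapter II]{Le}. The criterion says that, for each $\vartheta$, the largest of the numbers $h_j(\vartheta)$ occurs at least $q-1$ times.
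\end{example}

\begin{example}\textbf{(Arbitrary domains)}
Let $D_1,\ldots,D_q\subset\s$ be disjoint simply connected domains. Let $g_j$ be the Green function of $D_j$ with pole $z_j$, extended by zero, and let $\sigma_j$ be the harmonic measure from $z_j$. If $t_j\geq0$ and $\mu\in\M_1(\s)$ satisfy $\mu\geq t_j\sigma_j$ for each $j$, then $(U^\mu-t_jg_j)_j$ is compatible. Hence the measures $\mu-t_j\sigma_j+t_j\delta_{z_j}$ are the limits of the fibres of a sequence of rational functions. Nothing is required of the boundaries, which may even all coincide.
\end{example}

\begin{remark}\textbf{(Volumes and compactification)}
Given a continuous compatible $u$, the pairs of polynomials whose potentials lie below $u$ form a convex body. We compute its volume, and show that most of its elements have potentials close to $u$. As in the work of Berman and Boucksom \cite{BB} on a single line bundle, the volume is found by differentiating along a segment of weights. The derivative comes from a maximum principle for compatible tuples, Proposition \ref{maxprinciple}. Since one of the potentials may escape to $-\infty$, we add this point to the state space, prove local estimates there, and remove it afterwards because the rate function is infinite at that point. This device was used by Hardy \cite{Ha} for Coulomb gases and by Butez \cite{Bu} for zeros.
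\end{remark}

Section \ref{secrat} contains the volume computation and the proofs of Theorems \ref{thB} and \ref{thC}. In Section \ref{secmer} we glue polynomials living at different scales, which gives Theorem \ref{thA} and Corollary \ref{cor}. Section \ref{secgen} deals with other coefficient laws and with targets of higher dimension.

\section{Proof of Theorems \ref{thB} and \ref{thC}}\label{secrat}

The Laplacian is viewed as a measure and normalized by $\Delta\log|z|=\delta_0$ on $\C$. Inequalities between tuples, and the addition of a scalar function to a tuple, are understood componentwise.

\subsection{Compactification of the space of potentials}

The set $\U$ consists of the functions $u$ on $\s$ which are locally the sum of a subharmonic and a smooth function, and for which $\mu_u=\omega+\Delta u$ is nonnegative. If $u=U^\mu+c$, then $\mu_u=\mu$. We give $\U$ the $L^1(\omega)$ topology and set $\Ub=\U\cup\{-\infty\}$, the sets $\{\sup u<-M\}$ being a base of neighborhoods of the constant $-\infty$. We put $J(-\infty)=+\infty$, which extends $\E$ to compatible tuples of $\Ub^q$. We use the following classical facts, and their analogues for subharmonic functions on plane domains \cite[Section 3.2]{Ho}.
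\begin{itemize}
\item[(P1)] The space $\Ub$ is metrizable, and the sets $\{u\leq M\}$ are compact. The map $(u,v)\mapsto\max(u,v)$ is continuous on $\Ub^2$, and $u\mapsto\mu_u$ is continuous on $\U$.
\item[(P2)] (Hartogs' lemma) If $u^n\to u$ and $z_n\to z$, then $\limsup u^n(z_n)\leq u(z)$. An inequality which holds almost everywhere between elements of $\Ub$, or between such an element and a continuous function, holds everywhere. In particular, $u\mapsto\sup(u-\varphi)$ is continuous on $\Ub$ for each $\varphi\in C(\s)$.
\end{itemize}
By \eqref{J} and the bound $J(u)\geq-2\sup u$, the functional $J$ is lower semi-continuous on $\Ub$. It is also nonincreasing: if $u\leq v$, Fubini's theorem gives
\[
-J(v)\geq\int v\,d\omega+\int u\,d\mu_v=\int u\,d\omega+\int v\,d\mu_u\geq-J(u).
\]
Hence $J$ is continuous along decreasing sequences.

To $F\in\Pol_d^2$ we attach the tuple $u^F\in\Ub^q$ given by
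\[
u^F_j=\frac1d\log|\ell_jF|-\frac12\log(1+|z|^2).
\]
If $\ell_jF\neq0$, then $\mu_{u^F_j}$ is the normalized counting measure of the zeros of $\ell_jF$, of which $d-\deg\ell_jF$ lie at infinity.

\begin{lemma}\label{approx}\
\begin{itemize}
\item[{\rm (a)}] Every limit point of a sequence $u^{F_d}$, with $F_d\in\Pol_d^2$ and $d\to\infty$, is compatible.
\item[{\rm (b)}] Every compatible $u\in\Ub^q$ is the decreasing limit of continuous (finite) compatible tuples $u^k\in\U^q$ such that $\E(u^k)\to\E(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) follows from \eqref{ultra} and (P1). For (b), with $\dist$ the geodesic distance, set
\[
u^k_j(z)=\sup_{z'\in\s}\big\{\max(u_j(z'),-k)-k\dist(z,z')\big\}.
\]
These functions are Lipschitz and decrease to $u_j$. Moreover, $u^k_j$ is the supremum over all rotations $T$ of the functions $\max(u_j,-k)\circ T-k\max_x\dist(x,Tx)$, so that $u^k_j\in\U$. The operation commutes with maxima, hence $u^k$ is compatible and $u^k_0\downarrow u_0$. If all the $J(u_j)$'s are finite, each term of $\E(u^k)$ converges to the corresponding finite term of $\E(u)$. Otherwise $\E(u^k)\to\infty$, because the monotonicity of $J$ gives $\E(u^k)\geq J(u^k_i)+J(u^k_j)$ for $i\neq j$.
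\end{proof}

\subsection{A maximum principle for compatible tuples}

Throughout this subsection, $\Omega$ is either $\s$ or a disc in $\C$. A \emph{potential} is an element of $\U$ in the first case, and a subharmonic function $\not\equiv-\infty$ in the second. We start with two known lemmas, whose short proofs are included. The first goes back to de la Vall\'ee Poussin and Grishin, see \cite{Fu}.

\begin{lemma}\label{dlvp}
Let $s_1\leq s_2$ be locally sums of a subharmonic function $\not\equiv-\infty$ and a smooth function. Then $\Delta s_1\leq\Delta s_2$ on the Borel set $\{s_1=s_2>-\infty\}$.
\end{lemma}

\begin{proof}
Work in a chart and let $\nu=\Delta s_2-\Delta s_1$. If $x$ belongs to this set, Jensen's formula shows that $\int_0^r\nu(B(x,t))\,dt/t$ is the mean of $s_2-s_1$ on $\partial B(x,r)$, and so is nonnegative. On the other hand, by the Besicovitch differentiation theorem, $\nu^-$-almost every $x$ satisfies $\nu(B(x,t))<0$ for all small $t$.
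\end{proof}

The second lemma says that at most two indices matter at each point. It is a form of the main lemma of Eremenko and Sodin \cite{ES}, see also \cite{EFS}, and the blow-up method is theirs.

\begin{lemma}\label{two}
Let $u$ be a compatible tuple of continuous potentials. There are Borel sets $A_1,\ldots,A_q$ such that each point of $\Omega$ belongs to exactly two of them, and
\begin{equation}\label{adapted}
u_j=u_0\quad\text{and}\quad\Delta u_j=\Delta u_0\qquad\text{on }\Omega\setminus A_j .
\end{equation}
\end{lemma}

We call such sets \emph{adapted} to $u$.

\begin{proof}
Let $g_j=u_0-u_j\geq0$. The open sets $D_j=\{g_j>0\}$ are disjoint. Write $\Delta g_j=\gamma_j\sigma$, where $\sigma=\sum_j|\Delta g_j|$. To the points of $D_j$ we assign any pair of indices containing $j$. It remains to show that, at $\sigma$-almost every point outside $\bigcup_jD_j$, at most two of the $\gamma_j$'s are nonzero.

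We may thus consider such a point, placed at the origin of a chart, which is a Lebesgue point of every $\gamma_j$ with respect to $\sigma$, and at which $\liminf_{r\to0}\sigma(B_r)/r^2>0$. The integral $n(r)=\int_0^r\sigma(B_t)\,dt/t$ is finite because the potentials are. By Jensen's formula,
\begin{equation}\label{means}
\frac1{2\pi}\int_0^{2\pi}g_j(re^{i\vartheta})\,d\vartheta=\big(\gamma_j(0)+o(1)\big)\,n(r),\qquad r\to0 .
\end{equation}
In particular $\gamma_j(0)\geq0$. Suppose that $\gamma_j(0)>0$ for $j=1,2,3$. Since $n(r)\geq cr^2$, there are $r_k\to0$ with $n(3r_k)\leq10\,n(r_k)$. Then also $\sigma(B_{2r_k})\leq Cn(r_k)$. The nonnegative functions
\[
h^k_j(z)=\frac{g_j(r_kz)}{\gamma_j(0)\,n(r_k)},\qquad j=1,2,3,
\]
are therefore bounded in $L^1(B_3)$, and their Laplacians have bounded total variation on $B_2$. Along a subsequence, they converge in $L^1_{\rm loc}(B_2)$ to functions $h_j\geq0$, none of which is zero by \eqref{means}. For $i\neq j$ we have $h_ih_j=0$ almost everywhere, and $h_i-h_j$ is harmonic by the Lebesgue point property. The harmonic function $h_1-h_2$ has modulus $h_1+h_2$, so it is not identically zero, and hence is nonzero almost everywhere. This forces $h_3=0$, a contradiction.
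\end{proof}

For a compatible $x\in\R^q$ we write
\[
w(x)=\max_jx_j+\min_jx_j=\sum_{j=1}^qx_j-(q-2)x_0 .
\]

\begin{proposition}\label{maxprinciple}
Let $u$ be a compatible tuple of continuous potentials, with adapted sets $A_j$. Let $v$ be a compatible tuple whose components are potentials or $\equiv-\infty$.
\begin{itemize}
\item[{\rm (a)}] Let $\Omega=\s$ and $\varepsilon>0$. Assume that $\mu_{v_j}\geq\mu_{u_j}+\varepsilon\omega$ on $A_j\cap\{v_j>u_j\}$ whenever $v_j\not\equiv-\infty$. Then $v\leq u$.
\item[{\rm (b)}] If $\Omega$ is a disc, then $\max_j(v_j-u_j)+w(u)$ is subharmonic or $\equiv-\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $i\neq j$ and $k\notin\{i,j\}$. On $A_i\cap A_j$ we have
\[
v_k-u_k=v_k-u_0\leq\max(v_i,v_j)-u_0\leq\max(v_i-u_i,v_j-u_j).
\]
Consequently,
\begin{equation}\label{attained}
\text{at each }x\in\Omega,\quad\max_k(v_k-u_k)\text{ is attained by an index $j$ with }x\in A_j .
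\end{equation}
Set $s=u_1+\cdots+u_q$.

(a) Let $m=\max(0,v_1-u_1,\ldots,v_q-u_q)$. Then $m+s$ is the maximum of $s$ and of the functions $v_j+\sum_{k\neq j}u_k$. Thus $\Delta m$ is a signed measure, and Lemma \ref{dlvp} gives
\[
\Delta m\geq0\ \text{ on }\{m=0\},\qquad\Delta m\geq\mu_{v_j}-\mu_{u_j}\ \text{ on }\{m=v_j-u_j\}.
\]
By \eqref{attained} and the assumption, $\Delta m\geq\varepsilon\omega$ on $\{m>0\}$. Since $\Delta m$ has total mass zero on the sphere, $m=0$ almost everywhere, and $v\leq u$ by (P2).

(b) Replacing $v_j$ by $\max(v_j,-M)$ and letting $M\to\infty$, we may assume that $v$ is bounded from below. Let $m=\max_j(v_j-u_j)$. As above, $m+s$ is subharmonic and $\Delta m\geq-\Delta u_j$ on $\{m=v_j-u_j\}$. On $A_i\cap A_j$ we have $\Delta w(u)=\Delta u_i+\Delta u_j$ by \eqref{adapted}. Hence $\Delta(m+w(u))\geq0$ by \eqref{attained}. Being a difference of finite subharmonic functions, $m+w(u)$ is at each point the limit of its means over small discs. It is therefore subharmonic.
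\end{proof}

\subsection{Volume asymptotics}

For $\varphi\in C(\s)^q$, the set
\[
B_d(\varphi)=\big\{F\in\Pol_d^2:\ u^F\leq\varphi\big\}
\]
is the unit ball of the norm $\|F\|_\varphi=\max_j\sup e^{d(u^F_j-\varphi_j)}$ on $\Pol_d^2$, a complex space of dimension $n=2d+2$. Define
\[
\V_d(\varphi)=\frac1{d^2}\log\frac{\vol B_d(\varphi)}{\vol B_d(0)},
\]
and note that $\V_d(\varphi+c)=\V_d(\varphi)+4c+o(1)$ for $c\in\R$. If the sets $A_j$ are adapted to $u$, each point lies outside exactly $q-2$ of them, so that \eqref{adapted} gives
\begin{equation}\label{mass}
\sum_j\mu_{u_j}(A_j)=q-\sum_j\mu_{u_0}(\s\setminus A_j)=2 .
\end{equation}

\begin{proposition}\label{volume}
Let $u\in\U^q$ be continuous and compatible.
\begin{itemize}
\item[{\rm (a)}] For any adapted sets $A_j$ and any $\chi\in C(\s)^q$,
\[
\limsup_{d\to\infty}\big\{\V_d(u+\chi)-\V_d(u)\big\}\leq2\sum_j\int_{A_j}\chi_j\,d\mu_{u_j}.
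\]
\item[{\rm (b)}] $\V_d(u)\to-\E(u)$ as $d\to\infty$.
\item[{\rm (c)}] Assume that $\mu_{u_j}\geq\delta\omega$ for some $\delta>0$ and all $j$. Then, for every neighborhood $\G$ of $u$,
\[
\lim_{d\to\infty}\frac{\vol\{F\in B_d(u):\ u^F\in\G\}}{\vol B_d(u)}=1 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{mass}, adding a constant $c$ to $\chi$ adds $4c$ to both sides, so we assume $\chi\geq0$. Fix $\tau,\varepsilon>0$. Choose finite sets $Z_{j,d}\subset\C$ whose counting measures, divided by $d$, converge weakly on $\s$ to
\[
\nu_j=\mathbf 1_{A_j\cap\{\chi_j>\tau\}}\,\mu_{u_j}+\varepsilon\omega .
\]
Let $K_d$ be the space of those $F\in\Pol_d^2$ for which $\ell_jF$ vanishes on $Z_{j,d}$ for all $j$. We claim that, for each $\tau'>\tau$ and all large $d$,
\begin{equation}\label{subspace}
\|F\|_u\leq e^{d\tau'}\|F\|_{u+\chi},\qquad F\in K_d .
\end{equation}
If not, take counterexamples with $\|F_d\|_{u+\chi}=1$, and let $v$ be a limit point of $u^{F_d}$. Then $v$ is compatible, $v\leq u+\chi$, and $\max_j\sup(v_j-u_j)\geq\tau'$ by (P2). If $v_j\not\equiv-\infty$, the prescribed zeros give $\mu_{v_j}\geq\nu_j$. Since $\{v_j>u_j+\tau\}\subset\{\chi_j>\tau\}$, Proposition \ref{maxprinciple} (a), applied to $u+\tau$, yields $v\leq u+\tau$. This contradiction proves \eqref{subspace}.

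By John's theorem, there are Hermitian norms $\|\cdot\|$ and $\|\cdot\|'$ within a factor $n$ of $\|\cdot\|_u$ and $\|\cdot\|_{u+\chi}$ respectively. Take a basis $(e_i)$ which is orthogonal for both, and write $\|e_i\|=e^{d\alpha_i}\|e_i\|'$. Then $\alpha_i\leq\max_j\sup\chi_j+o(1)$, and
\[
\V_d(u+\chi)-\V_d(u)=\frac2d\sum_{i=1}^n\alpha_i+o(1)\leq2\int_0^\infty\frac{\#\{i:\alpha_i>t\}}d\,dt+o(1).
\]
If $t>\tau$ and $d$ is large, \eqref{subspace} shows that the span of $\{e_i:\alpha_i>t\}$ meets $K_d$ only at $0$. Its dimension is thus at most $\sum_j\#Z_{j,d}$. Letting $d\to\infty$, and then $\varepsilon\to0$ and $\tau\uparrow t$, we find
\[
\limsup_{d\to\infty}\frac{\#\{i:\alpha_i>t\}}d\leq\sum_j\mu_{u_j}\big(A_j\cap\{\chi_j\geq t\}\big),\qquad t>0 .
\]
The integrands above are uniformly bounded and vanish outside a fixed interval, so (a) follows from Fatou's lemma.

(b) For $t\in[0,1]$, the tuple $tu$ is compatible, $\mu_{tu_j}=(1-t)\omega+t\mu_{u_j}$, and sets adapted to $u$ are adapted to $tu$. By (a), for all $t,t'\in[0,1]$,
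\[
\limsup_{d\to\infty}\big\{\V_d(t'u)-\V_d(tu)\big\}\leq(t'-t)\,\phi(t),
\]
where, by \eqref{adapted},
\[
\phi(t)=2\sum_j\int_{A_j}u_j\,d\mu_{tu_j}=2\sum_j\int u_j\,d\mu_{tu_j}-2(q-2)\int u_0\,d\mu_{tu_0}.
\]
Sum these inequalities along a partition of $[0,1]$, first upwards and then downwards. This bounds $\limsup\V_d(u)$ from above and $\liminf\V_d(u)$ from below by Riemann sums of the affine function $\phi$. Hence $\V_d(u)\to\int_0^1\phi$, which equals $-\E(u)$ by \eqref{J} and \eqref{energy}.

(c) We may take $\G$ open, so that $\{v\in\Ub^q:v\leq u\}\setminus\G$ is compact. It then suffices to find, for each $v\leq u$ with $v\neq u$, a neighborhood of $v$ whose preimage under $F\mapsto u^F$ has volume $o(\vol B_d(u))$.

By upper semi-continuity, $v_j<u_j-\gamma$ on a nonempty open set $O$, for some $j$ and some $\gamma>0$. After shrinking $O$, either $O\subset\{u_k<u_0\}$ for some $k$, or all the components of $u$ agree on $O$. In both cases, adapted sets can be chosen with $O\subset A_j$. Take a continuous $\chi_j\not\equiv0$, supported in $O$, with $-\gamma\leq\chi_j\leq0$, and set $\chi_k=0$ for $k\neq j$. For $\eta>0$, the set $\{v':v'\leq u+\chi+\eta\}$ is a neighborhood of $v$ by (P2), and its preimage is $B_d(u+\chi+\eta)$. By (a),
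\[
\limsup_{d\to\infty}\big\{\V_d(u+\chi+\eta)-\V_d(u)\big\}\leq2\delta\int\chi_j\,d\omega+4\eta,
\]
which is negative for small $\eta$.
\end{proof}

\begin{corollary}\label{realize}
For every compatible $u\in\U^q$ there are $F_d=(P_d,Q_d)\in\Pol_d^2$, $d\geq1$, such that $P_d/Q_d$ has degree $d$ and $u^{F_d}\to u$.
\end{corollary}

\begin{proof}
The pairs for which $P/Q$ does not have degree $d$ form a null set, so the statement holds under the assumptions of Proposition \ref{volume} (c). In general, $u$ is a limit of tuples $(1-\delta)u^k$ with $u^k$ as in Lemma \ref{approx} (b). These satisfy the assumptions, and a diagonal argument concludes.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thB}]
Suppose that $\boldsymbol\mu^{f_d}\to(\mu_j)_j$, possibly along a subsequence of degrees. Write $f_d=P_d/Q_d$, with $F_d=(P_d,Q_d)\in\Pol_d^2$ normalized by $\sup u_0^{F_d}=0$. A limit point $v$ of $u^{F_d}$ is compatible and satisfies $\sup v_0=0$. If $v\in\U^q$, then $\mu_{v_j}=\mu_j$ and (a) holds. If $v_j\equiv-\infty$, then $v_k=v_0\in\U$ for all $k\neq j$, and (b) holds.

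Conversely, case (a) follows from Corollary \ref{realize}. In case (b), let $\mu_k=\mu$ for $k\neq j$. The tuple defined by $u_j=U^{\mu_j}-M$ and $u_k=\max(U^\mu,u_j)$ for $k\neq j$ is compatible, and $\mu_{u_k}\to\mu$ as $M\to\infty$. A diagonal argument reduces this case to the previous one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
For $u\in\Ub^q$, let $\bar I(u)=\E(u)-2J(\psi)$ if $u$ is compatible and $u_0\leq\psi$, and $\bar I(u)=+\infty$ otherwise. Let $F=(P,Q)$ be the Gaussian pair. We first show that, with $\G$ ranging over the neighborhoods of $u$,
\begin{equation}\label{local}
\inf_\G\limsup_{d\to\infty}\frac1{d^2}\log\p_d(u^F\in\G)\leq-\bar I(u)\leq\inf_\G\liminf_{d\to\infty}\frac1{d^2}\log\p_d(u^F\in\G).
\end{equation}

Write $\psi$ also for the tuple $(\psi,\ldots,\psi)$, and measure volumes in orthonormal coordinates. By \eqref{BM}, $\vol B_d(\psi)=e^{o(d^2)}$. Proposition \ref{volume} (b) therefore gives, for continuous compatible $v\in\U^q$,
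\begin{equation}\label{absvol}
\frac1{d^2}\log\vol B_d(v)\longrightarrow2J(\psi)-\E(v).
\end{equation}
Again by \eqref{BM}, the following hold for each $\eta>0$.
\begin{itemize}
\item[(G1)] The density of $F$ is at most $e^{o(d^2)}$.
\item[(G2)] It is at least $e^{-o(d^2)}$ on $B_d(\psi-\eta)$.
\item[(G3)] $d^{-2}\log\p_d\big(F\notin B_d(\psi+\eta)\big)\to-\infty$.
\end{itemize}

Consider the first inequality in \eqref{local}. If $u$ is not compatible, Lemma \ref{approx} (a) provides a neighborhood containing no $u^F$ for large $d$. If $u_0\not\leq\psi$, we use (P2) and (G3). Otherwise, let $u^k$ be as in Lemma \ref{approx} (b). For the neighborhood $\G=\{v\leq u^k+\eta\}$, (G1) and \eqref{absvol} bound the upper limit by $2J(\psi)-\E(u^k)+4\eta$. It remains to let $\eta\to0$ and $k\to\infty$.

For the second inequality, assume $\bar I(u)<\infty$ and let $\G$ be open. By (P2), $b_k=\sup(u^k_0-\psi)^+\to0$. For $0<\delta<1$, the tuple
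\[
v=(1-\delta)u^k-b_k-\delta\big(1+\max_j\|u^k_j\|_\infty\big)
\]
is continuous and compatible, with $v\leq\psi-\delta$ and $\mu_{v_j}\geq\delta\omega$. As $\delta\to0$ and then $k\to\infty$, we have $v\to u$ and $\E(v)\to\E(u)$. Once $v\in\G$, Proposition \ref{volume} (c), (G2) and \eqref{absvol} bound the lower limit from below by $2J(\psi)-\E(v)$. This proves \eqref{local}.

By \cite[Theorem 4.1.11]{DZ}, \eqref{local} shows that $\bar I$ is lower semi-continuous and that $u^F$ satisfies a weak LDP with rate $\bar I$. Since $\{v\in\Ub^q:v\leq\psi+1\}$ is compact, (G3) makes it a full LDP with a good rate function. Now $u^F\in\U^q$ almost surely and $\bar I=+\infty$ outside $\U^q$, so the LDP holds on $\U^q$ \cite[Lemma 4.1.5]{DZ}. There the map $u\mapsto(\mu_{u_j})_j$ is continuous, and it sends $u^F$ to $\boldsymbol\mu^f$ almost surely. The contraction principle \cite[Theorem 4.2.1]{DZ} gives (a), (b) and (c).
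\end{proof}

\section{Proof of Theorem \ref{thA}}\label{secmer}

The implication (a)$\Rightarrow$(b) follows from \eqref{ultra}, so we assume (b) from now on. We regularize $u$, build entire functions peaking near given points, and add them up. For a single plurisubharmonic function, this scheme is that of Sigurdsson \cite{Si} and relies on H\"ormander's estimates. In our case, the local models come from Corollary \ref{realize} and the $\db$-estimate from Proposition \ref{maxprinciple} (b).

\subsection{Two local estimates}

For $x\in\R^q$, consider the pair of dual norms on $\C^2$
\[
|F|_x=\max_j|\ell_jF|\,e^{-x_j},\qquad|\xi|^*_x=\max\big\{|\xi\wedge F|:\ |F|_x\leq1\big\},
\]
where $\xi\wedge F$ is the determinant. Replacing $x$ by $y$ changes them by a factor at most $e^{\|x-y\|_\infty}$. Suppose that $x$ is compatible, that $x_i$ is its smallest entry and that $j\neq i$. By \eqref{ultra}, $|F|_x$ is comparable to $\max(|\ell_iF|e^{-x_i},|\ell_jF|e^{-x_j})$. Since $\xi\wedge F$ is a nonzero multiple of $\ell_i\xi\,\ell_jF-\ell_j\xi\,\ell_iF$, we obtain
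\begin{equation}\label{dual}
\log|\xi|^*_x=\max_j\big(\log|\ell_j\xi|-x_j\big)+w(x)+O(1),
\end{equation}
where the error is bounded in terms of $a_1,\ldots,a_q$ only.

Let $\K(L,\eta)$ be the set of tuples $v$ of functions on the closed unit disc which are subharmonic inside, $L$-Lipschitz, bounded by $L$ in absolute value, and satisfy $v_0-\max(v_i,v_j)\leq\eta$ for $i\neq j$. We fix $\theta=1/100$.

\begin{lemma}\label{localest}
For each $L\geq1$ there is $N_0(L)\geq L$ such that the following holds for all $N\geq N_0(L)$ and $v\in\K(L,1/N_0(L))$. Let $V(\zeta)=N(v(\zeta)+|\zeta|^2)$.
\begin{itemize}
\item[{\rm (a)}] If $\xi$ is a smooth $\C^2$-valued function on the closed unit disc, with $|\xi|^*_V\leq1$ and $|\db\xi|^*_V\leq e^{-\theta N}$ there, then $|\xi(0)|^*_{V(0)}<1$.
\item[{\rm (b)}] There is a pair of polynomials $F$ such that $|F|_{Nv}\leq e^{\theta N}$ for $|\zeta|\leq4/5$, and
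\[
\max_{|\zeta|\leq1/4}|\ell_jF|\,e^{-Nv_j}\geq e^{-\theta N}\qquad\text{for every }j .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, one of the two statements fails along a sequence $N=N_k\to\infty$, $v^k\in\K(L,1/k)$. We may assume that $v^k$ converges uniformly to a compatible tuple $v$ of continuous subharmonic functions.

(a) Let $\xi_k$ be counterexamples, and let $s=\theta/(4L+4)$. On $\{|\zeta|\leq s\}$ we have $\|V-V(0)\|_\infty\leq\theta N/4$. Estimating the Cauchy transform of $\mathbf 1_{|\zeta|<s}\,\db\xi_k$ in the fixed norm $|\cdot|^*_{V(0)}$, we see that its norm $|\cdot|^*_V$ is at most $e^{-\theta N/2}$ on this disc. Subtracting it from $\xi_k$, we obtain a holomorphic $\xi'_k$ on $\{|\zeta|<s\}$ such that, for large $k$,
\[
|\xi_k'|^*_V\leq2,\qquad|\xi'_k(0)|^*_{V(0)}\geq1/2 .
\]
Put $y^k_j=N^{-1}\log|\ell_j\xi'_k|$. By \eqref{dual}, uniformly on that disc,
\[
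\frac1N\log|\xi'_k|^*_V=\max_j(y^k_j-v_j)+w(v)+|\zeta|^2+o(1).
\]
Thus the $y^k_j$'s are uniformly bounded from above, and $y^k$ has a limit point $y$, which is compatible by \eqref{ultra}. The function $\Phi=\max_j(y_j-v_j)+w(v)$ satisfies $\Phi\leq-|\zeta|^2$, and $\Phi(0)\geq0$ by Hartogs' lemma. This contradicts Proposition \ref{maxprinciple} (b).

(b) Choose $b>0$ so large that $\varphi(\zeta)=b\log(10|\zeta|/9)$ is smaller than $-L$ for $|\zeta|\leq4/5$ and larger than $L$ for $|\zeta|=1$. Let $v'_j=\max(v_j,\varphi)$ in the unit disc and $v_j'=\varphi$ outside. Then $v'/b-\frac12\log(1+|\zeta|^2)$ is a compatible element of $\U^q$. Corollary \ref{realize}, with $d=\lfloor bN_k\rfloor$, gives pairs of polynomials $F_k$ such that $N_k^{-1}\log|\ell_jF_k|\to v'_j$ in $L^1_{\rm loc}(\C)$. Now $v'$ is continuous and equals $v$ for $|\zeta|\leq4/5$. Hence, for large $k$, the upper bound in (b) holds by Hartogs' lemma, and the lower bound by $L^1$ convergence. This is again a contradiction.
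\end{proof}

\subsection{Construction of a weight}

For a function $s$ on $\C$, write $s^{[r]}(z)=r^{-\rho}s(rz)$. Then $s_1\sim s_2$ means that $s_1^{[r]}-s_2^{[r]}\to0$ in $L^1_{\rm loc}$. If $s\not\equiv-\infty$ is subharmonic and $s\leq C(1+|z|^\rho)$, the family $(s^{[r]})_{r\geq1}$ is relatively compact in $L^1_{\rm loc}$. Indeed, it is locally uniformly bounded from above, and its means over the unit disc are bounded from below. By assumption, all limit points of $u^{[r]}$ as $r\to\infty$ are compatible.

For subharmonic $s\not\equiv-\infty$ and $R>0$, let $M_s(z,R)=\max_{|z'-z|\leq R}s(z')$. This function is finite, and
\begin{equation}\label{Mprop}
M_s(z,R)\text{ is convex and nondecreasing in }\log R,\qquad M_s(z',R)\leq M_s(z,R+|z-z'|).
\end{equation}
In particular it is continuous. By (P2), $L^1_{\rm loc}$ convergence of $s$ implies locally uniform convergence of $M_s$ on $\C\times(0,\infty)$.

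Let $\kappa:[0,\infty)\to[\log10,\infty)$ be smooth, concave, increasing and unbounded, with $\kappa'\leq\min(1,\rho)/2$. Write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\delta(r)=e^{-\kappa(\log r)}$, so that $\delta(r)\to0$. With a small constant $c=c(\rho)>0$, define
\begin{gather*}
R(z)=\delta(\langle z\rangle)\langle z\rangle,\qquad\Psi(z)=\delta(\langle z\rangle)\langle z\rangle^\rho,\qquad N(z)=c\,\delta(\langle z\rangle)^3\langle z\rangle^\rho,\\
V_j(z)=M_{u_j}\big(z,R(z)\big)+\Psi(z).
\end{gather*}
The function $R$ is $\frac1{10}$-Lipschitz, tends to infinity, and is $o(|z|)$. Both $\Psi$ and $N$ are $o(|z|^\rho)$. For $z_0\in\C$, define a tuple $v^{z_0}$ on the closed unit disc by
\[
V\big(z_0+R(z_0)\zeta\big)=N(z_0)\big(v^{z_0}(\zeta)+|\zeta|^2\big).
\]

\begin{lemma}\label{weight}
One can choose $\kappa$ and $r_*\geq2$ such that, for every $|z_0|\geq r_*$, there is $L\geq1$ with
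\[
v^{z_0}\in\K\big(L,1/N_0(L)\big),\qquad N(z_0)\geq N_0(L)\,|z_0|^{\rho/2},
\]
and such that $\frac12\leq N(z)/N(z_0)\leq2$ for $|z-z_0|\leq R(z_0)$.
\end{lemma}

\begin{proof}
The functions $\log R$ and $\log\Psi$ are convex increasing functions of $\log\langle z\rangle$, hence subharmonic. On any disc, let ${\rm Re}\,h$ be the harmonic extension of the boundary values of $\log R$, with $h$ holomorphic. The continuous subharmonic function $\sup_{|t|\leq1}u_j(z+te^{h(z)})$ dominates $M_{u_j}(z,R(z))$ and has the same boundary values. So $M_{u_j}(z,R(z))$ is subharmonic.

Let $r=\langle z_0\rangle$ with $|z_0|\geq2$. On $\{|z-z_0|\leq R(z_0)\}$, the usual Laplacian of $\Psi$ is at least $\Psi|\nabla\log\Psi|^2\geq4c\,\delta(r)r^{\rho-2}$, provided that $c(\rho)$ is small enough. Thus the components of $v^{z_0}$ are subharmonic.

Fix an integer $k\geq10$. By compactness, the functions $M_{u_j^{[r]}}$, $r\geq1$, are uniformly bounded on $\{|z|\leq2,\ \frac1{4k}\leq R\leq1\}$. By \eqref{Mprop}, they are uniformly Lipschitz on $\{|z|\leq2,\ \frac1{2k}\leq R\leq\frac12\}$. Taking maxima over discs preserves compatibility, so all their uniform limit points as $r\to\infty$ are compatible tuples. If $\delta(r)\geq1/k$, then $N(z_0)\geq ck^{-3}r^\rho$, and $(z/r,R(z)/r)$ lies in the second set whenever $|z-z_0|\leq R(z_0)$. It follows that there are $L_k$ and $r_k$, both independent of $\kappa$, such that
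\[
r\geq r_k\ \text{ and }\ \delta(r)\geq1/k\quad\Longrightarrow\quad v^{z_0}\in\K\big(L_k,1/N_0(L_k)\big).
\]
We may assume that $r_k\uparrow\infty$ and that $ck^{-3}r_k^{\rho/2}\geq N_0(L_k)$. Now choose $\kappa$ growing so slowly that $\delta(r_{k+1})\geq1/k$ for all large $k$, and take $L=L_k$ when $r_k\leq r<r_{k+1}$. The last assertion holds for large $|z_0|$ because $R(z_0)=o(|z_0|)$ and $\kappa'$ is bounded.
\end{proof}

\subsection{Solving the $\db$-equation}

\begin{proposition}\label{dbar}
There are an integer $p\geq0$ and a constant $C$ with the following property. Let $W=V+p\log^+|z|$. For every $g\in C_c^\infty(\C,\C^2)$ there is a smooth $G$ with $\db G=g$ and
\[
\int|G|_W\,e^{-2\theta N(z)}\,d\lambda(z)\leq C\int|g|_W\,d\lambda .
\]
\end{proposition}

\begin{proof}
We show that, for suitable $p$ and $0<\varepsilon<1$,
\begin{equation}\label{apriori}
\sup|\xi|^*_W\leq\varepsilon^{-1}\sup\big(e^{2\theta N}|\db\xi|^*_W\big),\qquad\xi\in C_c^\infty(\C,\C^2).
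\end{equation}
If this fails, there is $\xi$ such that $|\xi|^*_W$ attains its maximum $1$ at some point $z_0$, while $|\db\xi|^*_W\leq\varepsilon e^{-2\theta N}$ everywhere.

For $|z|\geq1$ we have $|\xi|^*_W=|z^p\xi|^*_V$, and likewise for $\db\xi$. Hence Lemmas \ref{weight} and \ref{localest} (a), applied to $z^p\xi$ in the coordinate $\zeta=(z-z_0)/R(z_0)$, rule out $|z_0|\geq r_*$ as soon as
\[
R(z_0)\,e^{-2\theta N(z)}\leq e^{-\theta N(z_0)}\qquad\text{for }|z-z_0|\leq R(z_0).
\]
On this disc $N(z)/N(z_0)\to1$ as $z_0\to\infty$, and $N(z_0)\geq|z_0|^{\rho/2}$. So the condition holds after enlarging $r_*$, independently of $p$ and $\varepsilon$.

On $\{|z|\leq2r_*\}$, the norm $|\cdot|^*_V$ is within a factor $C_1$ of the Euclidean norm. Thus $|\xi|\leq C_1(2r_*)^{-p}$ on the boundary circle, and $|\db\xi|\leq C_1\varepsilon$ inside. For $|z_0|\leq r_*$, the Cauchy--Pompeiu formula gives
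\[
1=|\xi(z_0)|^*_W\leq C_1r_*^p\big(2C_1(2r_*)^{-p}+4r_*C_1\varepsilon\big).
\]
This is false if we choose first $p$ large and then $\varepsilon$ small. So \eqref{apriori} holds.

By \eqref{apriori}, the linear form $\db\xi\mapsto-\int\xi\wedge g\,d\lambda$ is well defined, and has norm at most $\varepsilon^{-1}\int|g|_W\,d\lambda$ with respect to $\sup(e^{2\theta N}|\cdot|^*_W)$. By the Hahn--Banach and Riesz theorems, it is represented by a $\C^2$-valued measure $G$ obeying the required bound. This measure solves $\db G=g$ in the sense of distributions, and is therefore a smooth function.
\end{proof}

\subsection{End of the proofs}

Let $\Hs$ be the space of entire maps $H:\C\to\C^2$ such that
\[
\|H\|=\int|H|_W\,e^{-2\theta N(z)}\langle z\rangle^{-1}\,d\lambda(z)<\infty .
\]
It is a separable Banach space, in which convergence implies locally uniform convergence. The mean value inequality on discs of radius one gives, for $H\in\Hs$,
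\begin{equation}\label{upper}
\log|\ell_jH(z)|\leq M_{u_j}\big(z,2R(z)\big)+o(|z|^\rho),\qquad z\to\infty .
\end{equation}

\begin{lemma}\label{peak}\
\begin{itemize}
\item[{\rm (a)}] For all $z_0\in\C$ and $e\in\C^2$, there is $H\in\Hs$ with $H(z_0)=e$.
\item[{\rm (b)}] For $|z_0|$ large enough, there are $H_{z_0}\in\Hs$ with $\|H_{z_0}\|\leq1$, and points $z_1,\ldots,z_q$ with $|z_j-z_0|\leq R(z_0)/4$, such that
\[
\log|\ell_jH_{z_0}(z_j)|\geq M_{u_j}\big(z_j,R(z_j)\big)-2N(z_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi$ be a cutoff function equal to $1$ near $z_0$. Solve $\db G=e\,\db\chi/(z-z_0)$ by Proposition \ref{dbar}, and take $H=\chi e-(z-z_0)G$.

(b) Write $N=N(z_0)$, $R=R(z_0)$ and $z=z_0+R\zeta$, and let $L$ be as in Lemma \ref{weight}. By that lemma, $R$ and $L$ are $e^{o(N)}$. Let $F$ be given by Lemma \ref{localest} (b) for $v^{z_0}$, and set $F_1(z)=z^pF(\zeta)$. Then $|F_1|_W\leq e^{(\theta-|\zeta|^2)N}$ for $|\zeta|\leq4/5$, and there are points $z_j$ with $|z_j-z_0|\leq R/4$ and
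\begin{equation}\label{main}
|\ell_jF_1(z_j)|\,e^{-W_j(z_j)}\geq e^{-(\theta+1/16)N}.
\end{equation}
Fix a cutoff function $\chi(\zeta)$ equal to $1$ for $|\zeta|\leq3/4$ and supported in $\{|\zeta|<4/5\}$. Proposition \ref{dbar} gives $G$ such that $H=\chi F_1-G$ is entire and
\[
\int|G|_W\,e^{-2\theta N(z)}\,d\lambda(z)\leq CR\,e^{(\theta-9/16)N}.
\]
In particular, $\|H\|\leq e^N$ for large $|z_0|$.

On the disc of radius $\theta R/(L+2)$ around $z_j$, the map $z^{-p}G$ is holomorphic, the weight $V$ differs from $V(z_j)$ by at most $\theta N$, and $N(z)\leq2N$. The mean value inequality thus yields $|G(z_j)|_W\leq e^{(7\theta-9/16)N}$ for large $|z_0|$. This is negligible compared with \eqref{main}, so that $\log|\ell_jH(z_j)|\geq W_j(z_j)-N$. We take $H_{z_0}=e^{-N}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Form a sequence $(H_k)$ in the unit ball of $\Hs$ as follows. Its even terms are dense in that ball. Its odd terms are the functions $H_{z_0}$, where $z_0$ runs through the large Gaussian integers in order of increasing modulus. The index of $H_{z_0}$ is then $O(|z_0|^2)$. Let
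\[
F=\sum_{k\geq1}k^{-2}X_kH_k\in\Hs,
\]
where the $X_k$'s are independent and uniformly distributed on the unit disc.

By Lemma \ref{peak} (a), the open sets $O_{k,l}=\{H_k\wedge H_l\neq0\}$ cover $\C$. Conditionally on the other variables, $F$ can vanish somewhere in $O_{k,l}$ only if $(X_k,X_l)$ lies in the image of a holomorphic map $O_{k,l}\to\C^2$, which is a null set. So the two components of $F$ almost surely have no common zero.

If $H_k=H_{z_0}$, conditioning on all the variables but $X_k$ shows that the event $|\ell_jF(z_j)|\leq k^{-3}|\ell_jH_k(z_j)|$ has probability at most $k^{-2}$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{lower}
\log|\ell_jF(z_j)|\geq M_{u_j}\big(z_j,R(z_j)\big)-o(|z_0|^\rho)
\end{equation}
as the Gaussian integer $z_0$ tends to infinity. We fix a realization $F$ with both properties.

Fix $j$. By \eqref{upper}, the function $s=\log|\ell_jF|$ is at most $C(1+|z|^\rho)$. Let $r\to\infty$ along a sequence such that $s^{[r]}\to s^\infty$ and $u_j^{[r]}\to u_j^\infty$, in $L^1_{\rm loc}$ and almost everywhere, the limits being subharmonic. By compactness, it suffices to show that $s^\infty=u^\infty_j$.

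Since $R(z)=o(|z|)$, \eqref{upper} and Hartogs' lemma give $s^\infty\leq u^\infty_j$. Conversely, let $z\neq0$, let $z_0$ be a Gaussian integer nearest to $rz$, and let $z_j$ be the associated point. For large $r$ we have $|z_j-rz|\leq1+R(z_0)/4\leq R(z_j)$. Hence \eqref{lower} gives $s^{[r]}(z_j/r)\geq u_j^{[r]}(z)-o(1)$. As $z_j/r\to z$, Hartogs' lemma yields $s^\infty(z)\geq u_j^\infty(z)$ for almost every $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\rho$ is not an integer, the theorems of Lindel\"of and Hadamard \cite[Chapter 2]{GO} show that $\log|\Pi_j|\leq C(1+|z|^\rho)$. They also show that $T(r,f)=O(r^\rho)$ if and only if $f$ is a quotient of entire functions without common zeros which obey a bound of this form. The functions in Theorem \ref{thA} (a) obey such a bound by the mean value inequality. It thus suffices to check the following: two subharmonic functions $s_1,s_2\leq C(1+|z|^\rho)$, not identically $-\infty$, satisfy $s_1\sim s_2$ if and only if $\Delta s_1^{[r]}-\Delta s_2^{[r]}\to0$ vaguely.

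The direct implication holds because these measures are locally uniformly bounded. For the converse, every limit point $s_i^\infty$ of $s_i^{[r]}$ is at most $C|z|^\rho$, and has nonnegative mean on each disc centered at $0$. Hence $\int_{|z|<t}|s_i^\infty|\,d\lambda\leq C't^{\rho+2}$ for all $t>0$. Every limit point of $s_1^{[r]}-s_2^{[r]}$ is therefore a harmonic function which is $O(|z|^\rho)$ both at $0$ and at infinity. It vanishes, because $\rho$ is not an integer.
\end{proof}

\section{Generalizations}\label{secgen}

\subsection{Concerning the law of the coefficients}

The Gaussian law enters the proof of Theorem \ref{thC} only through (G1)--(G3). These properties also hold when the coordinates of $P$ and $Q$ in an orthonormal basis are independent copies of a complex variable $X$ with a bounded density, provided that the density is bounded away from zero near the origin and that $\mathbb E\exp(|X|^\alpha)<\infty$ for some $\alpha>0$. Theorem \ref{thC} is thus valid for these laws, with the same rate function. For the zeros of one Kac polynomial, this kind of universality was proved by Butez and Zeitouni \cite{BZ}.

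\subsection{Concerning the dimension of the target}

For $q=3$, our results describe the scaling limits of the solutions of $f_1+f_2+f_3=0$. For the equation $f_1+f_2+f_3+f_4=0$, that is, for curves in the projective plane, the largest limit potential must still be attained twice. This is no longer sufficient. With $x={\rm Re}\,z$, take
\[
u_1=x,\qquad u_2=\max\Big(x,\frac{2x-1}3\Big),\qquad u_3=0,\qquad u_4=\max\Big(0,\frac{x-1}3\Big).
\]
The maximum is attained by $u_1,u_2$ for $x\geq0$, and by $u_3,u_4$ for $x\leq0$. Suppose that $k^{-1}\log|f_{j,k}|\to u_j$ in $L^1_{\rm loc}(\C)$, for entire functions with $\sum_jf_{j,k}=0$. Let $s$ be a limit point of
\[
k^{-1}\log|f_{1,k}+f_{2,k}|=k^{-1}\log|f_{3,k}+f_{4,k}| .
\]
Then $s$ is subharmonic and $s\leq u_4$. Moreover, $s=u_2$ for $x<-1$ and $s=u_4$ for $x>1$. By the three lines theorem, $\sup_ys(x+iy)$ is convex in $x$. But it has slope $2/3$ for $x<-1$ and slope $1/3$ for $x>1$, which is impossible.

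\end{document}
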